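\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ui}{\widetilde{\mathbf U}^\imath}
\newcommand{\Vi}{\widetilde{\mathbb U}^\imath}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\ad}{\operatorname{ad}}

\title[Finite presentations via symbols]{Shifted quantum affine symmetric pairs: a short proof of the finite presentation}
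\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Prze\'zdziecki showed that anti-dominantly shifted quantum affine symmetric pair algebras of simply-laced split type have a finite presentation \`a la Levendorskii. We give a short new proof, for the same list of relations. Words in the real generators are encoded by Laurent polynomials. In rank one, the real--imaginary relations then follow from associativity, and what remains is one induction with one obstruction in each degree. The proof needs neither a computer nor the Drinfeld presentation of the unshifted algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
A loop presentation has infinitely many generators and relations, which makes it hard to define homomorphisms out of it. Levendorskii \cite{Le} found a finite part of the loop presentation of the Yangian that implies all the rest. His method was adapted to anti-dominantly shifted Yangians in \cite{FKPRW} and to shifted quantum affine algebras in \cite{FT}, where it is used to construct coproducts. Recent results of this kind cover twisted Yangians \cite{Lu,HL} and shifted quantum affine superalgebras \cite{HLL}.

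For quantum affine symmetric pairs, loop presentations were obtained by Lu and Wang \cite{LW}, building on Baseilhac and Kolb \cite{BK}, and extended by Zhang \cite{Zh}. The shifted algebras $\Ui_\mu$ were defined in \cite{LP1,LWW}. Li and Prze\'zdziecki \cite{LP2} then gave a finite presentation for anti-dominant $\mu$, and used it in type $\mathsf A$ to embed central reductions of $\Ui_\mu$ into shifted quantum affine algebras.

Their proof, the only one we know of, runs a simultaneous induction on four families of statements in rank one, and several nested inductions in higher rank. It relies on a Gr\"obner basis computation when $\mu_i\in\{-1,-2\}$, and on the theorem of Lu and Wang when $\mu_i=0$.

\subsection{Main result}
We give a shorter proof of their main theorem.

\begin{maintheorem}[{\cite[Theorem A]{LP2}}]\label{main}
Let $\mu$ be an anti-dominant coweight for a finite simply-laced graph. Over its ring of central parameters, $\Ui_\mu$ is presented by the generators $A_{i,r}$ $(\mu_i-1\le r\le0)$ and finitely many of the loop relations.
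\end{maintheorem}

The precise statements are Theorem \ref{thm:one} (rank one) and Theorem \ref{thm:gen} (any rank). The relations are those of \cite[Theorems 2.5 and 4.3, Proposition 2.7]{LP2}. The proof is self-contained: the references below are for attribution only.

\subsection{Techniques}
We attach to the word $A_rA_s$ the symbol $x^ry^s$. The left-hand sides of the quadratic relations then define a linear map $\cR$ on symmetric Laurent polynomials, and the relations say that $\cR$ factors through the specialization $xy=C$. Three observations drive the proof.

First, a cubic word can be bracketed in two ways, and this alone yields the real--imaginary relations in rank one (Lemma \ref{lem:cubic}). Second, in each degree the failure of $\cR$ to factor is measured by a single element $\omega$. Computing one commutator in two ways gives $([2N]+[2])\omega=0$. Commutativity of the imaginary modes is then a consequence, and does not have to be carried through the induction. Third, the mixed relations spread from four initial values, and the $\imath$Drinfeld--Serre relations from two, by second-order recursions. The computer calculation is unnecessary for $\mu_i=-2$, and for $\mu_i=-1$ it is replaced by a short descent (Lemma \ref{lem:descent}).

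Section \ref{sec:zero} treats a point that is passed over in \cite{LP2}; see Remark \ref{rem:initial}. It can be skipped if two more loop relations per ordered pair of adjacent vertices are allowed in the presentation, so Theorem \ref{main} as worded above does not depend on it.

Several ingredients are borrowed. Symbols are standard in the theory of shuffle algebras \cite{En,Ne}. Removing an obstruction by evaluating commutators of imaginary modes in two ways goes back to \cite{Le}, and is used in \cite{FT,LP2}. From \cite{LP2} we take the use of $H_2$ in the lowest degree, and the idea of cancelling against an invertible quadratic expression. Lemma 3.3 of \cite{LP2} is a special case of our Lemma \ref{lem:cubic}, and Lemma 4.4 there is the identity behind our Lemma \ref{lem:mixed}. Lemma \ref{lem:YZ} is a truncated form of \cite[Proposition 2.8]{LW}. Lemma \ref{lem:rec} appears in mode form in \cite{LW,Zh,LP2}, and reducing Serre relations to equal indices goes back to \cite{Da}. The operators of \S\ref{ss:types} are those of the higher $q$-Dolan--Grady relations \cite{BV,Te}.

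\section{Shifted $q$-Onsager algebra}

We work over $\mathbb C(q)$. Everything remains valid over $\mathbb C$ if $q\neq0$ is not a root of unity. Put $[n]=(q^n-q^{-n})/(q-q^{-1})$ and $[u,v]_\lambda=uv-\lambda vu$. All algebras are algebras over the ring $\Bbbk$ of Laurent polynomials in the central parameters $C$ and $K$ (in higher rank, $C$ and the $K_i$).

\subsection{Loop presentation}
Fix $\mu=-m\le0$. The algebra $\Ui_\mu$ is generated by $A_r$ $(r\in\Z)$ and $\Theta_n$ $(n>m)$. Set $\Theta_m=K/(q-q^{-1})$ and $\Theta_n=0$ for $n<m$, and define $H_n$ by
\begin{equation}\label{eq:H}
\Theta(z):=\sum_n\Theta_nz^n=\Theta_mz^m\exp\Big((q-q^{-1})\sum_{n\ge1}H_nz^n\Big).
\end{equation}
Write $R_L(r,s)=[A_{s+1},A_r]_{q^2}+[A_{r+1},A_s]_{q^2}$. The relations are
\begin{align*}
P:&& [\Theta_n,\Theta_{n'}]&=0,\\
Q(n,r):&& [H_n,A_r]&=\tfrac{[2n]}{n}(A_{r+n}-C^nA_{r-n}),\\
R(r,s):&& R_L(r,s)&=-C^r\Theta_{s-r+1}+C^{r+1}\Theta_{s-r-1}-C^s\Theta_{r-s+1}+C^{s+1}\Theta_{r-s-1}.
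\end{align*}

\subsection{Levendorskii presentation}
Let $\Vi_\mu$ be generated by $A_r$ $(\mu-1\le r\le0)$ and $H=H_1$. Put $\Theta_{m+1}=KH$. Define the other $A_r$ recursively by $Q(1,r)$ for $r\ge0$ and $r<\mu$. The defining relations are:
\begin{itemize}
\item[(L1)] $Q(1,r)$ for $\mu\le r\le-1$;
\item[(L2)] $R(r,s)$ for $\mu-1\le r,s\le-1$;
\item[(L3)] if $m=0$, the relations $R(0,0)$ and $R(-2,-2)$; if $m\ge1$, the relation
\[
[H,R_L(r_0,r_0+m+1)]=0,\qquad r_0=-\lceil(m+3)/2\rceil.
\]
\end{itemize}
The last relation is written $[H_1,\Theta_{2-\mu}]=0$ in \cite{LP2}. The relation $R(\mu-1,-1)$ expresses $H$ through the other generators.

\begin{thm}\label{thm:one}
Sending each generator to the element of the same name defines an isomorphism $\Vi_\mu\to\Ui_\mu$.
\end{thm}

\section{Proof of the Levendorskii presentation}\label{sec:one}

Relations (L1)--(L3) hold in $\Ui_\mu$, so the homomorphism exists. To invert it, we define all the $\Theta_n$ in $\Vi_\mu$ and prove $P$, $Q$ and $R$ there. By construction, $Q(1,r)$ holds for all $r$. We will often use the following observation.
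\begin{itemize}
\item[$(*)$] If $[D,u_s]=u_{s+1}-Cu_{s-1}$ for all $s\in\Z$, and two consecutive $u_s$ vanish, then all $u_s$ vanish.
\end{itemize}

\subsection{Preliminaries}\label{ss:prelim}
We allow a second family $B_t$ $(t\in\Z)$ and an integer $a$. In this section $B_t=A_t$ and $a=2$. In \S\ref{sec:gen}, the $B_t$ will belong to an adjacent vertex and $a=-1$.

For a Laurent polynomial $F$ over $\Bbbk$, the element $\langle F\rangle$ is obtained by replacing $x^r,y^s,w^t$ with $A_r,A_s,B_t$, in the order shown in the subscript. For example, $\langle x^ry^sw^t\rangle_{xwy}=A_rB_tA_s$. Put
\[
e=x+y,\qquad p=xy,\qquad \Sigma=\Bbbk[e,p^{\pm1}],\qquad h_n=\frac{x^{n+1}-y^{n+1}}{x-y}\quad(n\ge-1).
\]
Thus $\Sigma$ is the ring of symmetric Laurent polynomials in $x,y$. By \emph{degree} we mean degree in $e$. We have $eh_n=h_{n+1}+ph_{n-1}$ and $x^{n+1}+y^{n+1}=h_{n+1}-ph_{n-1}$ for $n\ge0$, and $h_n-e^n$ has degree at most $n-2$. Define
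\[
\cR(f)=\langle(x-q^2y)f\rangle_{xy}\qquad(f\in\Sigma).
\]
Then $R_L(r,s)=\cR(x^ry^s+x^sy^r)$, and the relations $R(r,s)$ together are equivalent to
\begin{equation}\label{eq:R}
\cR(p^kh_n)=-C^k\Theta_{n+1}\qquad(k\in\Z,\ n\ge0).
\end{equation}
The relations (L2) are equivalent to the cases $\mu-1\le k\le k+n\le-1$.

Define a $\Bbbk$-linear map $\theta\colon\Sigma\to\Vi_\mu$ by
\[
\theta(p^ke^n)=C^{k-\mu+1}\cR(p^{\mu-1}e^n),
\]
so that $\theta(pf)=C\theta(f)$. By (L2), $\theta(h_n)=-\Theta_{n+1}$ for $n\le m$. In particular,
\begin{equation}\label{eq:low}
\theta(e^n)\in\Bbbk\quad(n<m),\qquad \theta(e^m)=-KH.
\end{equation}
For $n>m$ we \emph{define} $\Theta_{n+1}=-\theta(h_n)$. Then \eqref{eq:R} becomes the assertion $\cR=\theta$. We define $H_n$ by \eqref{eq:H}; the logarithm makes sense whether or not the $\Theta_n$ commute.

Put $\gamma_\pm=q^{\pm a}w+q^{\mp a}p/w$ and $g_\pm=1-z\gamma_\pm|_{p=C}+Cz^2$. Define $Z(n,s)$ and $Y(n,s)$ by
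\begin{align*}
Z(n,s)&=[H_n,B_s]-\tfrac{[na]}{n}(B_{s+n}-C^nB_{s-n}),\\
\sum_nY(n,s)z^{n+1}&=\Theta(z)\langle g_+w^s\rangle_w-\langle g_-w^s\rangle_w\Theta(z).
\end{align*}

\begin{lem}\label{lem:YZ}
Let $N\ge1$ and suppose that $Z(n,s)=0$ for all $n<N$ and all $s$. Then $Y(n,s)=0$ for $n<m+N-1$, and $Y(m+N-1,s)=KZ(N,s)$.
\end{lem}

\begin{proof}
Conjugation by $z^{-m}\Theta(z)$ is the operator $\exp\big((q-q^{-1})\sum_nz^n\ad H_n\big)$. Since $g_\pm=(1-q^{\pm a}zw)(1-q^{\mp a}Cz/w)$, we have
\[
g_-/g_+=\exp\Big((q-q^{-1})\sum_{n\ge1}\tfrac{[na]}{n}(w^n-C^nw^{-n})z^n\Big).
\]
Hence, modulo $z^{N+1}$, this conjugation sends $\langle g_+w^s\rangle_w$ to $\langle g_-w^s\rangle_w+(q-q^{-1})z^NZ(N,s)$. Multiply on the right by $\Theta(z)$.
\end{proof}

For a linear map $\phi$ on $\Sigma$, define linear maps on $\Sigma[w^{\pm1}]$ by $(\phi B)(fw^t)=\phi(f)B_t$ and $(B\phi)(fw^t)=B_t\phi(f)$, and set
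\[
\cY_\phi(F)=(\phi B)\big((e-\gamma_+)F\big)-(B\phi)\big((e-\gamma_-)F\big).
\]
From $eh_{n-1}=h_n+ph_{n-2}$ and the centrality of $\Theta_0$ we get
\begin{equation}\label{eq:Ytheta}
\cY_\theta(p^kh_{n-1}w^s)=-C^kY(n,s)\qquad(n\ge1).
\end{equation}
We will use the factorizations
\begin{equation}\label{eq:factor}
\begin{aligned}
(x-q^aw)(y-q^aw)&=-q^aw(e-\gamma_+),\\
(w-q^ax)(w-q^ay)&=-q^aw(e-\gamma_-).
\end{aligned}
\end{equation}

\begin{lem}\label{lem:cubic}
Let $B=A$ and $a=2$. If $F$ is symmetric in $x,y,w$, then $\cY_\cR(wF)=0$.
\end{lem}

\begin{proof}
Renaming the variables gives
\[
\big\langle(x-q^2y)(x-q^2w)(y-q^2w)F\big\rangle_{xyw}=\big\langle(w-q^2x)(w-q^2y)(x-q^2y)F\big\rangle_{wxy}.
\]
By \eqref{eq:factor}, the difference of the two sides is $-q^2\cY_\cR(wF)$.
\end{proof}

\subsection{The obstructions}
Put $\cX(f)=\cR((1-C/p)f)$. If $Q(n,s)$ holds for every $A_s$ occurring in $\cR(f)$, then the Leibniz rule gives
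\begin{equation}\label{eq:HR}
[H_n,\cR(f)]=\tfrac{[2n]}{n}\,\cR\big((x^n+y^n)(1-C^np^{-n})f\big).
\end{equation}
For $n=1$ the right-hand side is $[2]\cX(ef)$. For $n=2$ it is $\frac{[4]}2\cD(f)$, where
\[
\cD(f)=\cX\big((e^2-2p)(1+C/p)f\big).
\]

For $d\ge0$, let $J_d\subseteq\Z$ be the largest interval containing $\mu-1$ such that $\cR(p^ke^d)=\theta(p^ke^d)$ for all $k\in J_d$. Put
\[
\omega_d=[2]^{-1}[H,\theta(e^d)].
\]
The definition of $\cX$, and \eqref{eq:HR} with $n=1$, give
\begin{equation}\label{eq:X}
\cX(p^ke^d)=0\quad(k-1,k\in J_d),\qquad\cX(p^ke^{d+1})=C^k\omega_d\quad(k\in J_d).
\end{equation}
Consequently,
\begin{equation}\label{eq:J}
\omega_d=0\quad\Longrightarrow\quad J_{d+1}\supseteq J_d\cup(J_d-1).
\end{equation}
So, to prove $\cR=\theta$, it suffices to show that $J_0=\Z$ and that every $\omega_d$ vanishes.

The defining relations give the following initial data. By \eqref{eq:low}, $\omega_d=0$ for $d\le m$. We have $J_0\supseteq[\mu-1,-1]$, and $J_0\supseteq[-2,0]$ if $m=0$. If $m\ge1$, the symbol $p^{r_0}(x^{m+1}+y^{m+1})$ in (L3) is a combination of monomials $p^ke^n$ with $\mu-1\le k\le-1$ and $n\le m+1$. By \eqref{eq:J}, $\cR$ and $\theta$ agree on it. Thus (L3) says that $\omega_{m+1}=0$.

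\begin{lem}\label{lem:step}
Let $N\ge2$ and $d=m+N-1$. Suppose that $\omega_n=0$ for $n<d$, and that $Z(n,s)=0$ for $n<N$ and all $s$. Then:
\begin{enumerate}
\item $Z(N,s)=0$ whenever $s-1,s\in J_0$;
\item $[H_N,\theta(e^m)]=K[H,H_N]=-[2]\omega_d$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $F=(x+y+w)^{d-1}(xyw)^{s-1}$. In $\cY_\cR(wF)$, the map $\cR$ is evaluated only on monomials $p^ke^n$ with $k\in\{s-1,s\}$ and $n\le d$. There it agrees with $\theta$, by \eqref{eq:J}. So $\cY_\theta(wF)=0$ by Lemma \ref{lem:cubic}. Now $wF$ equals $p^{s-1}h_{d-1}w^s$ plus terms of lower degree. By \eqref{eq:Ytheta} and Lemma \ref{lem:YZ}, it follows that $\cY_\theta(wF)=-C^{s-1}KZ(N,s)$.

(2) The first equality is \eqref{eq:low}. The element $KH_N+\theta(e^d)$ is a non-commutative polynomial in the $\theta(e^n)$ with $n<d$, and these commute with $H$.
\end{proof}

\subsection{The element $H_2$}
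The following lemma is needed only when $\mu=-1$.

\begin{lem}\label{lem:descent}
Let $\mu=-1$, and let $Z$ be an element of an algebra receiving a homomorphism from $\Vi_\mu$. Suppose that $ZA_{-1}^n=0$ for some $n\ge0$, and that
\begin{equation}\label{eq:third}
C[Z,A_{-2}]_{q^2}+[A_0,Z]_{q^2}=0.
\end{equation}
Then $Z=0$.
\end{lem}

\begin{proof}
Let $n\ge1$. By (L2), $\kappa=[A_0,A_{-1}]_{q^2}=C[A_{-1},A_{-2}]_{q^2}$ is a unit of $\Bbbk$. Modulo the right ideal generated by $A_{-1}^n$, we therefore have
\[
q^2A_0A_{-1}^n\equiv\kappa q^{n+1}[n]A_{-1}^{n-1},\qquad CA_{-2}A_{-1}^n\equiv-\kappa q^{-n-1}[n]A_{-1}^{n-1}.
\]
Multiplying \eqref{eq:third} on the right by $A_{-1}^n$ gives $\kappa(q^{n+1}+q^{-n-1})[n]ZA_{-1}^{n-1}=0$. So $n$ can be lowered until it reaches $0$.
\end{proof}

\begin{pro}\label{pro:H2}
We have $\omega_{m+1}=0$, $[H,H_2]=0$, and $Z(2,s)=0$ for all $s$.
\end{pro}

\begin{proof}
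Lemma \ref{lem:step} applies with $N=2$. If $m=0$, it gives $Q(2,0)$ and $Q(2,-1)$. So \eqref{eq:HR} applies to $\theta(1)=C\cR(p^{-1})=C[A_0,A_{-1}]_{q^2}$, and \eqref{eq:X} yields
\[
-[2]\omega_1=[H_2,\theta(1)]=\tfrac{[4]}2C\,\cD(p^{-1})=[4]\omega_1.
\]
Hence $\omega_{m+1}=0$ for every $m$, and $[H,H_2]=0$ by Lemma \ref{lem:step}(2). The Jacobi identity now gives
\[
[H,Z(2,s)]=[2]\big(Z(2,s+1)-CZ(2,s-1)\big).
\]
If $m\ne1$, then $J_0$ has at least three elements, and Lemma \ref{lem:step}(1) and $(*)$ finish the proof.

Let $m=1$. Then $Z(2,-1)=0$, so $Z(2,0)=CZ(2,-2)$. It suffices to show that $Z:=\frac2{[4]}Z(2,0)$ vanishes. By \eqref{eq:J}, $J_n\supseteq[-2-n,-1]$ for $n\le3$, so \eqref{eq:X} gives
\[
\cD(p^{-1})=-2\cX(1),\qquad\cD(p^{-2})=-2C\cX(p^{-2}),\qquad\cD(ep^{-2})=0.
\]
The three elements
\begin{equation}\label{eq:three}
\begin{gathered}
\cR(p^{-1})=[A_0,A_{-1}]_{q^2},\qquad\cR(p^{-2})=[A_{-1},A_{-2}]_{q^2},\\
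\cR(ep^{-2})=[A_0,A_{-2}]_{q^2}+(1-q^2)A_{-1}^2
\end{gathered}
\end{equation}
lie in $\Bbbk+\Bbbk H$, so they commute with $H_2$. Applying $\frac2{[4]}\ad H_2$ to them gives, in turn,
\[
[Z,A_{-1}]_{q^2}=2\cX(1),\qquad[A_{-1},Z]_{q^2}=2C^2\cX(p^{-2}),
\]
and \eqref{eq:third}.

Next, apply Lemma \ref{lem:cubic} to $F=(pw)^{-1}$ and $F=(pw)^{-3}$. In both cases $\cY_\theta(wF)=0$, by \eqref{eq:Ytheta} and Lemma \ref{lem:YZ} with $N=1$. Hence $\cY_{\cR-\theta}(wF)=0$. Among the monomials that occur, $\cR-\theta$ can be non-zero only on $1$ and $p^{-3}$, where it equals $\cX(1)$ and $-C^{-1}\cX(p^{-2})$. We obtain
\[
\cX(1)A_{-1}=q^4A_{-1}\cX(1),\qquad A_{-1}\cX(p^{-2})=q^4\cX(p^{-2})A_{-1}.
\]
Let $\sL$ and $\sR$ be left and right multiplication by $A_{-1}$. We have shown that $Z$ is killed by
\[
(\sR-q^4\sL)(\sR-q^2\sL)\qquad\text{and}\qquad(\sL-q^4\sR)(\sL-q^2\sR).
\]
The ideal generated by two coprime binary quadratic forms contains every cubic form. Thus $ZA_{-1}^3=0$, and $Z=0$ by Lemma \ref{lem:descent}.
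\end{proof}

\subsection{The base case}
We show that $J_0=\Z$. Let $k\in J_0$. Then $\cR(p^k)\in\Bbbk+\Bbbk H$ commutes with $H_2$, so $\cD(p^k)=0$. Since $\omega_0=\omega_1=0$, we have $k-1,k\in J_1$ and $\cX(p^ke^2)=\cX(p^{k-1}e^2)=0$. What is left of $\cD(p^k)=0$ is
\[
\cX(p^{k+1})=-C\cX(p^k)\qquad(k\in J_0).
\]
Now $-2,-1\in J_0$ and $\cX(p^{-1})=0$. Whenever $\cX(p^k)=0$ and one of $k-1,k$ lies in $J_0$, so does the other. Moving up and down from $k=-1$, we conclude that $J_0=\Z$.

\subsection{The inductive step}
We prove by induction on $N\ge2$ that $\omega_{m+N-1}=0$ and that $Z(N,s)=0$ for all $s$. Put $d=m+N-1$. The hypotheses of Lemma \ref{lem:step} hold by induction. Since $J_0=\Z$, part (1) gives $Z(N,s)=0$ for all $s$, and \eqref{eq:J} gives $J_n=\Z$ for $n\le d$. By part (2) and \eqref{eq:HR},
\[
-[2]\omega_d=[H_N,\cR(e^m)]=\tfrac{[2N]}N\,\cX\Big(e^m(x^N+y^N)\sum_{l=0}^{N-1}C^lp^{-l}\Big)=[2N]\omega_d.
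\]
For the last equality use \eqref{eq:X}: $\cX$ vanishes in degrees at most $d$, and $\cX(C^lp^{-l}e^{d+1})=\omega_d$. Since $[2N]+[2]=[N+1](q^{N-1}+q^{1-N})\ne0$, we get $\omega_d=0$.

This proves $Q$, and also $\cR=\theta$, which is $R$. The right-hand side of \eqref{eq:HR} now vanishes for all $n$ and $f$, which gives $P$. We obtain a homomorphism $\Ui_\mu\to\Vi_\mu$. It is inverse to $\Vi_\mu\to\Ui_\mu$, because the formulas defining $A_r$ and $\Theta_n$ in $\Vi_\mu$ also hold in $\Ui_\mu$. Theorem \ref{thm:one} is proved. \qed

\section{General simply-laced split case}\label{sec:gen}

\subsection{Loop presentation}
Let $(a_{ij})$ be the Cartan matrix of a finite simply-laced graph without edge-loops. Fix integers $\mu_i=-m_i\le0$. We use the mode form of the relations, as in \cite[\S4.1]{LP2}. The algebra $\Ui_\mu$ is generated by elements $A_{i,r}$ and $\Theta_{i,n}$ which, for each $i$, satisfy the rank one relations with parameters $\mu_i,K_i,C$. These are denoted $P_{ii},Q_{ii},R_{ii}$. For $i\ne j$ one imposes
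\begin{align*}
P_{ij}:&& [\Theta_{i,n},\Theta_{j,n'}]&=0,\\
Q_{ij}(n,r):&& [H_{i,n},A_{j,r}]&=\tfrac{[na_{ij}]}n(A_{j,r+n}-C^nA_{j,r-n}).
\end{align*}
If $a_{ij}=0$, then $[A_{i,r},A_{j,s}]=0$. If $a_{ij}=-1$, then
\begin{align*}
R_{ij}(r,s):&\quad [A_{j,s+1},A_{i,r}]_{q^{-1}}+[A_{i,r+1},A_{j,s}]_{q^{-1}}=0,\\
S_{ij}(r,s;t):&\quad [A_{i,r},[A_{i,s},A_{j,t}]_{q^{-1}}]_q+[A_{i,s},[A_{i,r},A_{j,t}]_{q^{-1}}]_q\\
&\qquad\qquad=-2^{\delta_{r,s}}C^{\min(r,s)}G_{|r-s|}(t).
\end{align*}
Here $\alpha_n(t)=[A_{j,t},\Theta_{i,n}]_{q^{-2}}$, $\beta_n(t)=[\Theta_{i,n},A_{j,t}]_{q^{-2}}$, and
\begin{align*}
G_d(t)=\alpha_d(t)&+\sum_{l\ge1}(q^{2l}+q^{-2l})C^l\alpha_{d-2l}(t)\\
&+\sum_{l\ge0}(q^{2l+1}+q^{-2l-1})C^{l+1}\beta_{d-2l-1}(t-1).
\end{align*}
Note that $G_0(t)=\alpha_0(t)=\beta_0(t)=q^{-1}\delta_{m_i,0}K_iA_{j,t}$.

\subsection{Levendorskii presentation}
Let $\Vi_\mu$ be generated by $A_{i,r}$ $(\mu_i-1\le r\le0)$ and $H_{i,1}$. At each vertex, define the other $A_{i,r}$ as before and impose (L1)--(L3). For $i\ne j$ impose:
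\begin{itemize}
\item[(G1)] $[H_{i,1},H_{j,1}]=0$, and $Q_{ij}(1,r)$ for $\mu_j\le r\le-1$;
\item[(G2)] if $a_{ij}=0$, the generators $A_{i,r}$ and $A_{j,s}$ commute;
\item[(G3)] if $a_{ij}=-1$, the relations $R_{ij}(r,s)$ for $\mu_i-1\le r\le-1$ and $\mu_j-1\le s\le-1$, and also for $r,s\in\{-1,-2\}$;
\item[(G4)] if $a_{ij}=-1$, the relations $S_{ij}(k,k;t)$ for $k,t\in\{0,-1\}$.
\end{itemize}
This is the list of \cite[\S4.2]{LP2}, grouped differently.

\begin{thm}\label{thm:gen}
Sending each generator to the element of the same name defines an isomorphism $\Vi_\mu\to\Ui_\mu$.
\end{thm}

By Theorem \ref{thm:one}, the elements $\Theta_{i,n}$ are defined in $\Vi_\mu$, and all one-vertex relations hold. As before, it remains to check the other loop relations in $\Vi_\mu$. All elements attached to a vertex $i$ are polynomials in the generators $A_{i,r}$, so (G2) settles the case $a_{ij}=0$.

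From now on $a_{ij}=-1$. We use the notation of \S\ref{ss:prelim} for the vertex $i$, with $B_t=A_{j,t}$ and $a=-1$. In particular $\cR=\theta$.

\subsection{Proof I: quadratic and imaginary relations}
If all the $R_{ij}(r,s)$ hold, then for every Laurent polynomial $F$,
\begin{equation}\label{eq:move}
\begin{aligned}
\langle(y-q^{-1}w)F\rangle_{xyw}&=\langle(q^{-1}y-w)F\rangle_{xwy},\\
\langle(x-q^{-1}w)F\rangle_{xwy}&=\langle(q^{-1}x-w)F\rangle_{wxy}.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:mixed}
Suppose that all $R_{ij}(r,s)$ hold, and that either $m_i\ge1$ or all $Q_{ij}(1,r)$ hold. Then all $Q_{ij}(n,r)$ hold.
\end{lem}

\begin{proof}
Let $F\in\Sigma[w^{\pm1}]$. Apply both rules in \eqref{eq:move} to the symbol
\[
(x-q^2y)(x-q^{-1}w)(y-q^{-1}w)w^{-1}F,
\]
and use \eqref{eq:factor}. This gives $\cY_\cR(F)=0$. By \eqref{eq:Ytheta}, $Y(n,s)=0$ for $n\ge1$. Lemma \ref{lem:YZ} now gives $Z(N,s)=0$ by induction on $N$.
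\end{proof}

\begin{pro}\label{pro:Q1}
The relation $Q_{ij}(1,r)$ holds for all $r\in\Z$.
\end{pro}

\begin{proof}
Put $D_i=([2]H_{i,1}+H_{j,1})/[3]$. Given $Q_{jj}(1,r)$, the relation $Q_{ij}(1,r)$ says that $[D_i,B_r]=0$. Since $D_i$ commutes with $H_{j,1}$, principle $(*)$ shows that two consecutive values of $r$ suffice. If $\mu_j\le-2$, they are provided by (G1).

Let $\mu_j=-1$. Then $D_i$ commutes with $B_{-1}$, so $Z:=[D_i,B_0]=C[D_i,B_{-2}]$. It also commutes with the three elements \eqref{eq:three} at the vertex $j$. This gives $[Z,B_{-1}]_{q^2}=[B_{-1},Z]_{q^2}=0$, whence $ZB_{-1}=0$, together with \eqref{eq:third} at the vertex $j$. By Lemma \ref{lem:descent}, $Z=0$.

The case $\mu_j=0$ is treated in \S\ref{sec:zero}.
\end{proof}

\begin{rem}\label{rem:initial}
In \cite[\S4.3]{LP2}, this proposition is deduced directly from $[H_{i,1},H_{j,1}]=0$ and the recursive definition of $A_{j,r}$. That deduction needs two initial values. The range in (G1) contains only one if $\mu_j=-1$, and none if $\mu_j=0$. If $Q_{ij}(1,0)$ and $Q_{ij}(1,-1)$ are counted among the defining relations, then the first paragraph of the proof is enough and \S\ref{sec:zero} is not needed.
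\end{rem}

Define $D_j$ by exchanging $i$ and $j$. By Proposition \ref{pro:Q1} for both orders of the pair, and since $[2]^2-1=[3]$,
\begin{equation}\label{eq:D}
[D_k,A_{l,r}]=\delta_{kl}(A_{l,r+1}-CA_{l,r-1})\qquad(k,l\in\{i,j\}).
\end{equation}
So the left-hand side of $R_{ij}(r,s)$ satisfies the recursion in $(*)$, separately in $r$ and in $s$. It vanishes for $r,s\in\{-1,-2\}$ by (G3), hence everywhere. Lemma \ref{lem:mixed} then gives all $Q_{ij}(n,r)$. Finally, exactly as in \eqref{eq:HR}, $\ad H_{j,n}$ sends $\cR(f)$ to a multiple of $\cR((x^n+y^n)(1-C^np^{-n})f)=0$. This proves $P_{ij}$.

\subsection{Proof II: $\imath$Drinfeld--Serre relations}
For $F\in\Sigma[w^{\pm1}]$ put
\[
\cS(F)=\langle F\rangle_{xyw}-[2]\langle F\rangle_{xwy}+\langle F\rangle_{wxy}.
\]
The left-hand side of $S_{ij}(r,s;t)$ is $\cS((x^ry^s+x^sy^r)w^t)$.

\begin{lem}\label{lem:rec}
For all $F\in\Sigma[w^{\pm1}]$,
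\begin{align}
\cS\big((e-[2]w)F\big)&=(\cR B)(F)-q^{-2}(B\cR)(F),\label{eq:S1}\\
\cS\big((e-[2]p/w)F\big)&=(B\cR)(F)-q^{-2}(\cR B)(F).\label{eq:S2}
\end{align}
\end{lem}

\begin{proof}
Subtract the right-hand side from the left. In the orders $xyw$, $xwy$, $wxy$, the symbols are $[2]F$ times
\[
\begin{array}{llll}
q(y-q^{-1}w),&-(e-[2]w),&q^{-1}x-w&\text{for \eqref{eq:S1}},\\[3pt]
-\frac xw(y-q^{-1}w),&-(e-[2]p/w),&-\frac{qy}w(q^{-1}x-w)&\text{for \eqref{eq:S2}}.
\end{array}
\]
Move the outer terms to the order $xwy$ by \eqref{eq:move}. They become $y-qw$ and $x-q^{-1}w$ in the first row, and $x-q^{-1}p/w$ and $y-qp/w$ in the second. In each row they cancel the middle term.
\end{proof}

Put $E(k,t)=\cS(p^kw^t)+C^k\alpha_0(t)$, so that $S_{ij}(k,k;t)$ says $E(k,t)=0$. By (G4), \eqref{eq:D} and $(*)$, we have $E(0,t)=0$ for all $t$. Subtracting \eqref{eq:S2} from \eqref{eq:S1} for $F=p^kw^t$ gives
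\[
\cS(p^{k+1}w^{t-1})-\cS(p^kw^{t+1})=-q^{-1}C^k[\Theta_{i,1},B_t]=C^k\big(\alpha_0(t+1)-C\alpha_0(t-1)\big).
\]
The last equality is $Q_{ij}(1,t)$ if $m_i=0$, and is trivial otherwise. Thus $E(k+1,t-1)=E(k,t+1)$, and so $E=0$.

It follows that $\cS(pF)=C\cS(F)$ for $F\in\Bbbk[p^{\pm1},w^{\pm1}]$. By \eqref{eq:S1}, the same holds for all multiples of $e-[2]w$. Hence it holds for every $F$, and we need only prove $S_{ij}(0,d;t)$ for $d\ge0$.

Let $T_n(t)=\cS(h_nw^t)$. Write $T,\alpha,\beta,G$ for the generating series $\sum_{n\ge0}T_nz^n$, and so on. Let $\tau$ be the shift $t\mapsto t+1$, and put $\zeta=Cz^2$. Lemma \ref{lem:rec} for $F=h_{n-1}w^t$, together with $T_0=-\alpha_0=-\beta_0$, says that
\[
\beta=-(1+\zeta-[2]z\tau)T,\qquad\alpha=-(1+\zeta-[2]Cz\tau^{-1})T.
\]
Summing the geometric series in the definition of $G_d$, we find
\[
G=\frac{1-\zeta}{(1+\zeta)^2-[2]^2\zeta}\Big((1+\zeta)\alpha+[2]Cz\tau^{-1}\beta\Big)=-(1-\zeta)T.
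\]
The coefficient of $z^d$ in $(1-\zeta)T$ is $\cS((x^d+y^d)w^t)$ for $d\ge1$, and $\cS(w^t)$ for $d=0$. This is $S_{ij}(0,d;t)$. Theorem \ref{thm:gen} is proved, subject to the last case of Proposition \ref{pro:Q1}.

\section{Vertices with zero shift}\label{sec:zero}

Here we prove Proposition \ref{pro:Q1} for $\mu_j=0$. From \S\ref{sec:gen} we use only Lemma \ref{lem:mixed} and the cases of Proposition \ref{pro:Q1} already proved.

\subsection{Elements of types one and two}\label{ss:types}
Fix an element $\xi$ and a unit $c\in\Bbbk$. Let $\sL,\sR$ be left and right multiplication by $\xi$, and put
\[
\partial_n=\sL-q^n\sR,\qquad\pi_n(\xi_1,\xi_2)=(\xi_1-q^n\xi_2)(\xi_1-q^{-n}\xi_2)+[n]^2c.
\]
Say that $v$ has \emph{type 1 for $\xi$} if $\pi_1(\sL,\sR)v=0$, that is, $\partial_1\partial_{-1}v=-cv$. Say that $X$ has \emph{type 2 for $\xi$} if $\partial_0\pi_2(\sL,\sR)X=0$. Both conditions are linear, and are preserved under multiplication by elements commuting with $\xi$. The operators $\partial_{\pm1}$ are bijective on elements of type 1.

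\begin{lem}\label{lem:types}
Let $v,v'$ have type 1 and let $X$ have type 2.
\begin{enumerate}
\item Let $\epsilon=\pm1$ and let $\lambda$ be a scalar. If one of
\[
[X,v]_\lambda,\qquad[X,\partial_\epsilon v]_{\lambda q^{2\epsilon}},\qquad[\partial_{2\epsilon}X,v]_{\lambda q^{-\epsilon}}
\]
has type 1, then all three do.
\item The product $vv'$ has type 2, and $[2]v\xi v'-(\sL+\sR)(vv')$ commutes with $\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
For a product of two factors, let $\xi_1,\xi_2,\xi_3$ denote insertion of $\xi$ on the left, in the middle and on the right.

(1) On $Xv$, the polynomials $\pi_1(\xi_2,\xi_3)$ and $(\xi_1-\xi_2)\pi_2(\xi_1,\xi_2)$ act as zero. We have
\begin{align*}
\pi_1(\xi_1,\xi_3)-\pi_1(\xi_2,\xi_3)&=(\xi_1-\xi_2)(\xi_1+\xi_2-[2]\xi_3),\\
(\xi_1+\xi_2-[2]\xi_3)([3]\xi_2-\xi_1-[2]\xi_3)&=[2]^2\pi_1(\xi_2,\xi_3)-\pi_2(\xi_1,\xi_2).
\end{align*}
So $\pi_1(\xi_1,\xi_3)([3]\xi_2-\xi_1-[2]\xi_3)$ acts as zero. Write $\equiv$ for congruence modulo elements of type 1. Then $[3]X\xi v\equiv(\sL+[2]\sR)(Xv)$ and, symmetrically, $[3]v\xi X\equiv([2]\sL+\sR)(vX)$. Substituting these gives
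\[
[3][X,\partial_\epsilon v]_{\lambda q^{2\epsilon}}\equiv\partial_{3\epsilon}[X,v]_\lambda,\qquad
[3][\partial_{2\epsilon}X,v]_{\lambda q^{-\epsilon}}\equiv q^{-\epsilon}[2]\,\partial_{3\epsilon}[X,v]_\lambda.
\]
Thus the first condition implies the other two, and those two are equivalent. The second implies the first by the same implication, applied to $\partial_\epsilon v$ and $-\epsilon$.

(2) On $vv'$, the polynomial $\pi_1(\xi_1,\xi_2)-\pi_1(\xi_2,\xi_3)=(\xi_1-\xi_3)(\xi_1+\xi_3-[2]\xi_2)$ acts as zero. This is the second claim. The first follows because the substitution $[2]\xi_2=\xi_1+\xi_3$ turns $[2]^2\pi_1(\xi_1,\xi_2)$ into $\pi_2(\xi_1,\xi_3)$.
\end{proof}

\subsection{Propagation from the vertex $j$}
Let $\mu_j=0$, and put $b=B_0$ and $b'=B_{-1}$. Types for $b$ are taken with the constant $c=q^{-1}K_j$, and types for $b'$ with the constant $c'=c/C$. Below, ``by symmetry'' refers to reversing all products and exchanging $b\leftrightarrow b'$, $c\leftrightarrow c'$ and $A_{i,0}\leftrightarrow A_{i,-1}$.

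For $\xi=b$ we have $K_jH_{j,1}=-C\partial_2b'$, so $B_1=C(1+[2]^{-1}K_j^{-1}\partial_0\partial_2)b'$. The relation $R_{jj}(0,0)$ reads
\begin{equation}\label{eq:B1}
[B_1,b]_{q^2}=C[b,b']_{q^2},\qquad\text{that is,}\qquad-q^2\partial_{-2}B_1=C\partial_2b'.
\end{equation}
Substitute for $B_1$ and use $q^2\partial_{-2}+\partial_2=q[2]\partial_0$. The result says that $b'$ has type 2 for $b$, and hence so does $B_1$. In the same way, $R_{jj}(-2,-2)$ says that $b$ has type 2 for $b'$. These are the $q$-Dolan--Grady relations.

\begin{lem}\label{lem:seq}
There are elements $v_t$ $(t\in\Z)$ of type 1 for both $b$ and $b'$, with $v_0=A_{i,0}$ and $v_{-1}=A_{i,-1}$, such that for all $r,t$,
\[
[H_{j,1},v_t]=Cv_{t-1}-v_{t+1},\qquad M(r,t):=[B_{r+1},v_t]_{q^{-1}}+[v_{t+1},B_r]_{q^{-1}}=0.
\]
\end{lem}

\begin{proof}
\emph{Step 1: the sequence.} Call a pair $(v,v')$ \emph{admissible} if $v$ and $v'$ have type 1 for both $b$ and $b'$, and $[b,v']_{q^{-1}}+[v,b']_{q^{-1}}=0$. By (G4) and $R_{ij}(-1,-1)$, the pair $(A_{i,0},A_{i,-1})$ is admissible. Every admissible pair satisfies
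\begin{equation}\label{eq:adm}
cv'=[b,[v,b']_{q^{-1}}]_q,\qquad c'v=[[b,v']_{q^{-1}},b']_q.
\end{equation}

Given such a pair, put $u=[b,v]_{q^{-1}}$ and $v''=[u,b']_q/c'$. For $\xi=b'$, the element $[b,\partial_1v]_q=-qcv'$ has type 1. By Lemma \ref{lem:types}(1), so does $u$. Hence $v''$ has type 1 for $b'$, and $[v'',b']_{q^{-1}}=-u$. For $\xi=b$, the element $[b',v]_q=q\partial_{-1}v'$ has type 1. By Lemma \ref{lem:types}(1), so does $[b',\partial_{-1}v]_{q^{-1}}=-q^{-1}c'v''$. Thus $(v'',v)$ is admissible. By symmetry, pairs can also be extended downwards.

We obtain a sequence $v_t$ with $M(-1,t)=0$ for all $t$. Expanding \eqref{eq:adm} gives
\[
c'v_{t+1}-cv_{t-1}=q^{-1}[[b,b']_{q^2},v_t]=-c'[H_{j,1},v_t],
\]
which is the first required formula.

\emph{Step 2: $M(0,t)=0$.} Take $\xi=b$. Since $[b',v_t]_q$ has type 1, so does $[\partial_2b',v_t]$, by Lemma \ref{lem:types}(1). By \eqref{eq:B1} and the same lemma, so do $[\partial_{-2}B_1,v_t]$ and $[B_1,v_t]_{q^{-1}}$. Hence $M(0,t)$ has type 1, and it suffices to show that $[M(0,t),b]_q=0$.

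Put $\sigma(X,X')=(XX'+X'X)v_t-[2](Xv_tX'+X'v_tX)+v_t(XX'+X'X)$. Expanding both sides shows that
\[
[2][[X,v_t]_{q^{-1}},X']_q=[[X,X']_{q^2},v_t]_{q^{-2}}-\sigma(X,X').
\]
Apply $\ad H_{j,1}$ to $\sigma(b,b)=-2cv_t$. As $[H_{j,1},v_t]$ has type 1, we get $\sigma(B_1,b)=C\sigma(b,b')$. Together with \eqref{eq:B1} and \eqref{eq:adm}, this gives
\[
[[B_1,v_t]_{q^{-1}},b]_q=C[[b,v_t]_{q^{-1}},b']_q=cv_{t+1}=-[[v_{t+1},b]_{q^{-1}},b]_q,
\]
as required.

\emph{Step 3.} We have
\[
[H_{j,1},M(r,t)]=[2]\big(M(r+1,t)-CM(r-1,t)\big)-M(r,t+1)+CM(r,t-1).
\]
So the vanishing of $M$ spreads from $r=-1,0$ to all $r$.
\end{proof}

\subsection{Proof of Proposition \ref{pro:Q1} for $\mu_j=0$}
Suppose first that $\mu_i<0$. Then all $Q_{ji}(1,r)$ are already known, so $v_t=A_{i,t}$. Lemma \ref{lem:seq} gives all $R_{ij}(r,s)$, and Lemma \ref{lem:mixed} finishes the proof.

Now let $\mu_i=0$. Lemma \ref{lem:seq}, with $i$ and $j$ exchanged, gives a sequence $b_r$ with $b_0=b$, $b_{-1}=b'$ and $[H_{i,1},b_r]=Cb_{r-1}-b_{r+1}$. We claim that $b_{-2}=B_{-2}$ and $b_1=B_1$. This gives $Q_{ij}(1,-1)$ and $Q_{ij}(1,0)$, which suffice. By symmetry, we need only treat $B_{-2}$.

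Take $\xi=v_0$, with the constant $q^{-1}K_i$. All the $b_r$ have type 1. The two applications of Lemma \ref{lem:seq} give
\begin{equation}\label{eq:last}
\partial_{-1}B_{-2}=q^{-1}[v_{-1},b']_q=\partial_{-1}b_{-2}.
\end{equation}
So it is enough to prove that $B_{-2}$ has type 1. We have $B_{-2}=C^{-1}b+[2]^{-1}K_j^{-1}[X,b']$, where $X=[b,b']_{q^2}$. By Lemma \ref{lem:types}(2), $X$ has type 2. By the same lemma and \eqref{eq:adm},
\[
[2]cv_{-1}=[2]\big(b\xi b'+b'\xi b-q^{-1}bb'\xi-q\xi b'b\big)
\]
differs from $\partial_{-2}X$ by an element commuting with $\xi$. Now $[v_{-1},b']_q$ has type 1 by \eqref{eq:last}, hence so does $[\partial_{-2}X,b']_q$. By Lemma \ref{lem:types}(1), $[X,b']$ has type 1, and therefore so does $B_{-2}$. This completes the proofs of Proposition \ref{pro:Q1}, Theorem \ref{thm:gen} and Theorem \ref{main}. \qed

\begin{rem}
The proof shows that the list can be shortened. The relations in (G3) that involve an element other than a generator can be dropped: they occur only when $\mu_i$ or $\mu_j$ is zero, Proposition \ref{pro:Q1} does not use them, and Lemma \ref{lem:seq} recovers them. The relations $S_{ij}(-1,-1;t)$ in (G4) are needed only when $\mu_i=0$.
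\end{rem}

\end{document}
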